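\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Piecewise isomorphisms behind mass formulas]{Piecewise isomorphisms
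behind the mass formulas of Krasner, Serre and Bhargava}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to P-isomorphism, the moduli space of extensions of a local
field with given degree and discriminant, in equal and in mixed
characteristic. This strengthens and extends Yasuda's motivic mass formulas.
We also show that a coarse moduli scheme need not exist.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine the spaces whose points are counted
by the mass formulas for local fields. Over a local field with residue field
$\mathbb{F}_q$ of characteristic $p$, Serre \cite{Se} and Bhargava \cite{Bh}
showed that
\[
\sum_{E}\frac{q^{-\bd_E}}{|\Aut(E)|}=q^{1-n},\qquad
\sum_{A}\frac{q^{-\bd_A}}{|\Aut(A)|}=\sum_{j=0}^{n-1}P(n,n-j)q^{-j}.
\]
The sums are taken over separable totally ramified extensions and over \'etale
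algebras of degree $n$, up to isomorphism; $\bd$ is the discriminant exponent
and $P(n,i)$ counts partitions of $n$ with $i$ parts. Krasner \cite{Kr} had
computed the contribution of each discriminant to the first sum.

Yasuda \cite{Y2} found motivic versions of the three formulas over $k((t))$.
They concern the P-moduli spaces of Tonini and Yasuda \cite{TY}: the space
$\Delta_n$ of \'etale algebras of degree $n$, the subspace $\Delta_n^\circ$ of
fields, and the subspace $\Delta_n^{(m)}\subset\Delta_n^\circ$ where $\bd=m$.
These spaces are defined up to P-isomorphism, that is, up to cutting into
locally closed pieces and universal homeomorphisms. He evaluated the integrals
of $\LL^{-\bd}$ over $\Delta_n^\circ$ and $\Delta_n$, and proved that
\begin{equation}\label{eq:Y}
[\Delta_n^{(m)}]=(\LL-1)\LL^{\lfloor (m-n+1)/p\rfloor}
\end{equation}
when $p\mid n$ and $m-n+1$ is positive and prime to $p$. (For Bhargava's
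formula, see also \cite[Corollary 1.5]{Y1}.) His identities hold in a ring
$\widehat{\cM}_k^\heartsuit$. To form it, one imposes $[Y]=[X]\LL^r$ for a large
class of morphisms $Y\to X$ with fibers resembling $\A^r$, inverts $\LL$ and
completes; for \eqref{eq:Y}, inverting $\LL-1$ may replace the completion.
Mixed characteristic, where no moduli space was available, was left open
\cite[Remark 7.8]{Y2}.

We construct the missing moduli spaces, and we replace \eqref{eq:Y} by a
P-isomorphism. Let $F$ be a complete discretely valued field with normalized
valuation $\ord$ and residue field $k$ of characteristic $p>0$. We assume
either that $F=k((t))$, or that $F$ has characteristic zero and $k$ is perfect.
Call an integer $c\ge0$ \emph{admissible} for $n$ if it satisfies Ore's
condition
\[
n\ord c\le c<n\ord n\qquad\text{or}\qquad c=n\ord n,
\]
where the valuation of an integer is that of its image in $F$. Let
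$c_0<c_1<\cdots$ be the admissible integers.

\begin{thm}[Theorems \ref{thm:moduli} and \ref{thm:Krasner}]\label{thm:A}
The strong P-moduli spaces $\Delta_n$, $\Delta_n^\circ$ and $\Delta_n^{(m)}$
exist for $F$. The space $\Delta_n^{(m)}$ is empty unless $m-n+1=c_j$ for some
$j$, and then it is P-isomorphic over $k$ to
\[
\Gm\times\A^{c_j-j-1}\quad\text{if }c_j<n\ord n,\qquad
\A^{c_j-j}\quad\text{if }c_j=n\ord n.
\]
In the situation of \eqref{eq:Y}, this is
$\Gm\times\A^{\lfloor(m-n+1)/p\rfloor}$.
\end{thm}

Let $K_0^P(k)$ be the Grothendieck ring of $k$-varieties in which P-isomorphic
varieties are identified and no other relation is added. This identification
is needed even to define $[\Delta_n^{(m)}]$, and Theorem \ref{thm:A} shows that
it suffices for \eqref{eq:Y}. Put $\cM_k^P=K_0^P(k)[\LL^{-1}]$. Its dimensional
completion $\widehat{\cM}_k^P$ maps to $\widehat{\cM}_k^\heartsuit$.

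\begin{thm}[Corollary \ref{cor:SB}]\label{thm:B}
In $\widehat{\cM}_k^P$, and already in $\cM_k^P$ if $F$ has characteristic zero,
\[
\int_{\Delta_n^\circ}\LL^{-\bd}=\LL^{1-n},\qquad
\int_{\Delta_n}\LL^{-\bd}=\sum_{j=0}^{n-1}P(n,n-j)\LL^{-j}.
\]
\end{thm}

Two refinements are proved along the way. We determine the P-isomorphism class
of every level set of $\bd$ in $\Delta_n$ (Theorem \ref{thm:etale}), and that
of every locus in $\Delta_n^\circ$ with fixed indices of inseparability
(Theorem \ref{thm:moduli}).

One may hope that Theorem \ref{thm:A} comes from a coarse moduli scheme, with no
cutting into pieces. This is false in general.

\begin{thm}[see Theorem \ref{thm:coarse} for a more precise statement]
\label{thm:C}
Let $F=k((t))$ and $p^2\mid n$. For every sufficiently large $m$ with
$\Delta_n^{(m)}\neq\emptyset$, the extensions of degree $n$ and discriminant
exponent $m$ have no coarse moduli scheme.
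\end{thm}

Here is the plan of the proof of Theorem \ref{thm:A}. We expand a uniformizer
$t$ of $F$ in powers of a uniformizer of the extension, and stratify the
expansions by the indices of inseparability of Fried \cite{Fr} and Heiermann
\cite{He}. Changing the uniformizer kills the coefficients at places given by
the Herbrand function. This reduction is known: see Monge \cite{Mo} and
Pauli--Sinclair \cite{PS} for Eisenstein polynomials, and \cite{FM,Ng} for power
series. Sinclair \cite{Si} gave the related counts over finite residue fields.
Unique normal forms are known in degree $p$ \cite{Am}, and in $p$-power degree
when there are only two distinct indices \cite{FK}. In general, however, an
extension has several reduced forms, and their number varies with the extension
\cite[Theorem 1]{Mo}. Our main step deals with this ambiguity. On each
coefficient it is given by a finite group of translations, and we remove it by a
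constructible form of the additive Hilbert 90. Motivic integration is not used.

We keep the above assumptions on $F$ throughout. (In residue characteristic
zero, $\Delta_n^\circ$ is a point.) Varieties are separated $k$-schemes of finite
type, and $K$ always stands for an algebraically closed field containing $k$.
Let $\cO$ be the valuation ring of $F$. For a $k$-algebra $R$ with perfection
$R^{\perf}$, we put
\[
\cO_R=R[[t]]\ \text{ if }F=k((t)),\qquad
\cO_R=W(R^{\perf})\otimes_{W(k)}\cO\ \text{ otherwise},
\]
and $F_R=\cO_R[1/t]$. Let $[\,\cdot\,]\colon\cO_R/t\to\cO_R$ be the inclusion of
constants or the Teichm\"uller map, respectively. An element of $F_R$ is uniquely
of the form $\sum_{i\gg-\infty}[r_i]t^i$. We call the $r_i$ its \emph{digits}.
Each digit, raised to a suitable power of $p$, comes from $R$. The $p$-adic
valuation on $\ZZ$ is denoted by $v_p$.

\section{P-morphisms}

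Let $Y$ be a $k$-scheme and $X$ a $k$-scheme or a functor on affine $k$-schemes.
A \emph{P-morphism} $Y\to X$ is a system of maps $Y(K)\to X(K)$, natural in $K$,
which is induced by a morphism after composition with some surjection $Z\to Y$
locally of finite presentation \cite[Section 4]{TY}. For varieties, this means
that the graph is constructible, and a P-morphism which is bijective for all $K$
is a P-isomorphism (see \cite[Lemmas 4.7 and 4.32]{TY} or \cite[Lemma 3.2]{Y2}).
We write $\cong_P$ for P-isomorphism. Fibers and surjectivity always refer to
$K$-points.

By Chevalley's theorem, a map between varieties is a P-morphism as soon as it is
defined, uniformly in $K$, by a first-order formula in the language of fields
with coefficients in $k$. For example, we may extract $p$-th roots. We may also
take sums and products over the members of a constructible family of finite
sets, because their cardinalities are bounded.

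\begin{lem}\label{lem:H90}
Let $\psi\colon X\to Y$ be a surjective P-morphism of varieties. Let $\gamma$ be
an $\A^1$-valued function with constructible graph on
$\{(x,x')\mid\psi(x)=\psi(x')\}$ such that
$\gamma(x,x'')=\gamma(x,x')+\gamma(x',x'')$. Then there is a P-morphism
$\sigma\colon X\to\A^1$ with $\gamma(x,x')=\sigma(x')-\sigma(x)$.
\end{lem}

\begin{proof}
After replacing $X$ by a coproduct of locally closed pieces of the graph, $\psi$
is a morphism. By Noetherian induction we may take $Y$ integral and shrink it
freely. Choose a closed point of the generic fiber. Let $L$ be the separable
closure of $k(Y)$ in its residue field, and choose $w\in L$ with
$\Tr_{L/k(Y)}w=1$. Let $Z\subset X$ be the closure of the point. After shrinking
$Y$, the map $Z\to Y$ is a finite universal homeomorphism $Z\to Z'$ followed by a
finite \'etale map $Z'\to Y$, where $k(Z')=L$ and $w$ is regular on $Z'$. The
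values of $w$ on each fiber of $Z(K)\to Y(K)$ then add up to $1$. Therefore
\[
\sigma(x)=\sum_{z\in Z(K),\ \psi(z)=\psi(x)}w(z)\gamma(z,x)
\]
has the required property.
\end{proof}

\begin{defn}\label{def:type}
Let $\chi=\sum_i e_i(z-1)^i\in\ZZ[z]$ with all $e_i\ge0$. A variety has
\emph{type} $\chi$ if it is P-isomorphic to the coproduct containing $e_i$ copies
of $\Gm^i$ for each $i$.
\end{defn}

Since $\chi$ determines the $e_i$, two varieties of the same type are
P-isomorphic. Types add under coproducts and multiply under products. We cut
$\A^N$ into \emph{coordinate tori} by prescribing which coordinates vanish. This
shows that $\Gm^\alpha\times\A^\beta$ has type $(z-1)^\alpha z^\beta$.

\begin{lem}\label{lem:mu}
Let $p\nmid n'$, and let $\mu_{n'}$ act on $Y=\Gm^\alpha\times\A^\beta$ by
multiplying the coordinates by characters. There is a surjective P-morphism
$Y\to Y$ whose fibers are the orbits.
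\end{lem}

\begin{proof}
On each coordinate torus the group acts by translations. The quotient of a split
torus by a finite subgroup is a split torus of the same dimension.
\end{proof}

The next lemma is a piecewise form of a result of Totaro \cite[Lemma 4.4]{Go}.
The $K$-points of a symmetric power are multisets, so symmetric powers of affine
varieties respect P-isomorphisms.

\begin{lem}\label{lem:sym}
Let $C$ be $\A^1$ or $\Gm$. For $r\ge1$ and $d\ge0$, we have
$\Sym^r(C\times\A^d)\cong_P C\times\A^{r(d+1)-1}$.
\end{lem}

\begin{proof}
For $d=0$, identify multisets with monic polynomials. Let $d>0$. By induction we
may identify $\Sym^j\A^d$, for $1\le j\le r$, with the space of $d$-tuples of
polynomials of degree less than $j$. A multiset in $C\times\A^d$ then consists of
a multiset in $C$, with multiplicities $r_y$, and of a $d$-tuple $Q_y$ of
polynomials of degree less than $r_y$ for each of its points $y$. By the Chinese
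remainder theorem, the $Q_y$ amount to one $d$-tuple $Q$ of polynomials of degree
less than $r$, with $Q(x)\equiv Q_y(x-y)$ modulo $(x-y)^{r_y}$. This is a
constructible bijection $\Sym^r(C\times\A^d)\to\Sym^rC\times\A^{rd}$.
\end{proof}

\section{The space of expansions}\label{sec:exp}

Fix $n\ge1$. Let $X=\Spec k[a_1,a_2,\dots]$ and $X_N=\Spec k[a_1,\dots,a_N]$,
and write $a\mapsto a_{\le N}$ for the projection. We put $a_0=1$, and we extend
finite sequences by zeros unless another extension is specified.

\begin{defn}
For $a\in X(R)$, we put
\[
f_a(x)=\sum_{i\ge0}[a_i]x^{n+i},\qquad B_a=\cO_R[[x]]/(f_a(x)-t),\qquad
E_a=B_a[1/t].
\]
\end{defn}

By Weierstrass preparation, $f_a-t$ is a unit times a monic polynomial $P_a$ of
degree $n$, and $B_a=\cO_R[x]/(P_a)$. In $B_a$, the element $t$ is $x^n$ times a
unit. Hence $x$ is not a zero divisor, $B_a$ is $x$-adically complete and
$B_a/x=\cO_R/t$. Consequently, for $x'\in x(1+xB_a)$ there is a unique sequence
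$a'$ in $\cO_R/t$ with
\begin{equation}\label{eq:family}
t=f_{a'}(x'),
\end{equation}
and its formation commutes with change of $R$.

Let $E/F_K$ be an extension of degree $n$, with normalized valuation $v$ and
maximal ideal $\fm\subset\cO_E$. A uniformizer $\varpi$ is \emph{normalized} if
$t/\varpi^n\in1+\fm$. Such uniformizers exist. Each has an \emph{expansion},
namely the unique $a\in X(K)$ with $t=f_a(\varpi)$, and $x\mapsto\varpi$
identifies $B_a$ with $\cO_E$. Conversely, each $a\in X(K)$ is the expansion of
the uniformizer $\varpi=x$ of the field $E_a$.

Let $\nu=v_p(n)$ and $\epsilon=n\ord p$, and put $s(i)=\min\{v_p(i),\nu\}$ for
$i\ge0$. With the convention $\infty\cdot0=0$, we set
\[
w_l(i)=i+\epsilon\max\{0,s(i)-l\}\qquad(0\le l\le\nu).
\]
The function $w_l$ takes each finite value at most once. Indeed, a finite value
$w_l(i)$ determines $i$ modulo $n$, hence $s(i)$, hence $i$.

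\begin{defn}
The \emph{indices of inseparability} of $a\in X(K)$ are
\[
\iota_l=\iota_l(a)=\min\{w_l(i)\mid a_i\ne0\}\qquad(0\le l\le\nu).
\]
For integers $h\ge1$, we put $\Phi(h)=\min_l(\iota_l+p^lh)$.
\end{defn}

The function $\Phi$ is strictly increasing, and
\begin{equation}\label{eq:ineq}
\iota_\nu=0,\qquad\iota_{l+1}\le\iota_l\le\iota_{l+1}+\epsilon.
\end{equation}
The following facts are essentially in \cite{He} and \cite[Section 2]{Mo}. We
prove them in the form that we need.

\begin{lem}\label{lem:basic}
Let $a\in X(K)$ and $E=E_a$.
\begin{enumerate}
\item The indices $\iota_l$ depend only on the isomorphism class of $E/F_K$.
\item $E$ is separable if and only if $\iota_0<\infty$, and then
$\iota_0=\bd_E-n+1$.
\item For each $h\ge1$ there is a nonconstant polynomial $S_h\in K[\theta]$ such
that, for all $\varpi'\in\varpi(1+\fm)$ and all
$T\in[\theta]\varpi^h+\fm^{h+1}$ with $\theta\in K$,
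\[
f_a(\varpi'(1+T))-f_a(\varpi')\equiv[S_h(\theta)]\varpi^{n+\Phi(h)}
\pmod{\fm^{n+\Phi(h)+1}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For an indeterminate $T$, write
\[
f_a(\varpi'(1+T))-f_a(\varpi')=\varpi^n\sum_{j\ge1}C_jT^j,\qquad
C_j=\varpi^{-n}\sum_{i\ge0}\binom{n+i}{j}[a_i](\varpi')^{n+i}.
\]
We have $v_p\binom{M}{j}\ge v_p(M)-v_p(j)$, with equality if $j$ is a power of
$p$ dividing $M$. So the $i$-th term of $C_j$ has valuation at least
$w_{s(j)}(i)$, and
\begin{equation}\label{eq:lower}
v(C_j)\ge\iota_{s(j)}.
\end{equation}
Suppose that $\iota_l<\infty$, and that $l=0$ or $\iota_l<\iota_{l-1}$. Let $i$
be the unique index with $w_l(i)=\iota_l$. Then $s(i)\ge l$, since otherwise
$w_{l-1}(i)=\iota_l$. If $s(i)=\nu$, minimality forces $i=0$; thus
$v_p(n+i)=s(i)$ in every case. The $i$-th term of $C_{p^l}$ therefore has
valuation $\iota_l$, and the others have larger valuation. Hence, for such $l$,
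\begin{equation}\label{eq:exact}
C_{p^l}/\varpi^{\iota_l}\text{ is a unit whose residue $\kappa_l$ is independent
of }\varpi'.
\end{equation}

If $\iota_l+p^lh=\Phi(h)$, then $l$ satisfies the assumption just made. By
\eqref{eq:lower}, only the terms $j=p^l$ with such $l$ contribute to the
congruence in (3). So (3) holds with $S_h=\sum\kappa_l\theta^{p^l}$, summed over
these $l$.

Now take $\varpi'=\varpi$. By \eqref{eq:lower} and \eqref{eq:exact},
\begin{equation}\label{eq:ideal}
\iota_l=\min\{v(C_j)\mid1\le j\le p^l\}.
\end{equation}
As $C_1=\varpi^{1-n}f_a'(\varpi)$ and $v(f_a'(\varpi))=v(P_a'(\varpi))$, we get
(2). Any other normalized uniformizer is $g(\varpi)$ with
$g\in x\cO_K[[x]]^\times$; let $b$ be its expansion. Both $f_b(g(x))-t$ and
$f_a(x)-t$ generate the kernel of $\cO_K[[x]]\to\cO_E$, so they differ by a unit.
Moreover $g(\varpi(1+T))=g(\varpi)(1+G(T))$ with $G\in T\cO_E[[T]]^\times$. Thus
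the series $\sum C_jT^j$ attached to $a$ and to $b$ differ by the substitution
$G$ and by a unit. Neither operation changes \eqref{eq:ideal}, which proves (1).
\end{proof}

From now on, $\iota=(\iota_0,\dots,\iota_\nu)$ denotes the tuple of indices of
some separable extension of degree $n$. Let $X^\iota\subset X$ be the locus with
indices $\iota$, and let $X^{(m)}$ be the locus where $\iota_0=m-n+1$. Their
images in $X_N$ are denoted by $X_N^\iota$ and $X_N^{(m)}$. The next lemma shows
that these loci are locally closed; we give them their reduced structures.

\begin{lem}\label{lem:box}
\begin{enumerate}
\item $X^\iota$ is defined by the conditions $a_i=0$ for $i<\iota_{s(i)}$ and
$a_i\ne0$ for $i=\iota_{s(i)}$. They involve only indices $i\le\iota_0$.
\item $X^{(m)}$ is empty unless $c=m-n+1$ is admissible. If $c=c_j$, it is defined
by the vanishing of $j$ of the coordinates $a_1,\dots,a_c$ and, when
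$c<n\ord n$, the nonvanishing of one more of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The conditions are necessary, because $w_{s(i)}(i)=i$ and $w_{s(i)}$ takes
this value only once. Suppose that $a$ satisfies them. If $a_i\ne0$, then
\eqref{eq:ineq} gives
\[
w_l(i)\ge\iota_{s(i)}+\epsilon\max\{0,s(i)-l\}\ge\iota_l.
\]
Hence $\iota_l(a)\ge\iota_l$. Apply the same inequalities to a point of $X^\iota$
and to the index $i$ with $w_l(i)=\iota_l$. They are then equalities, so
$i=\iota_{s(i)}$. Therefore $a_i\ne0$ and $\iota_l(a)=\iota_l$.

(2) We have $\iota_0(a)=c$ exactly when $a_i=0$ whenever $w_0(i)<c$, and
$a_i\neq0$ for an $i$ with $w_0(i)=c$. Since $a_0=1$, this requires
$c\le w_0(0)=n\ord n$. Let $0\le e<n\ord n$. If $e=w_0(i)$, then
$v_p(e)=v_p(i)<\nu$ and $e=i+n\ord e$. Conversely, if $n\ord e\le e$, then
$v_p(e)<\nu$ and $e=w_0(e-n\ord e)$. So the finite values of $w_0$ not exceeding
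$n\ord n$ are the admissible integers, and (2) follows.
\end{proof}

\section{Changing the uniformizer}

In this section we fix $\iota$ and put $c=\iota_0$. For $h\ge c$ we have
$\Phi(h)=c+h$. Hence, if $N\ge2c$,
\begin{equation}\label{eq:count}
\text{$\Phi$ takes every integer value $>N$, and exactly $N-c$ values $\le N$.}
\end{equation}
Let $\mu$ be the group of roots of unity of order dividing $n/p^\nu$. It acts on
$X$ and $X_N$ by $(\zeta a)_i=\zeta^ia_i$. This is the effect of replacing
$\varpi$ by $[\zeta]^{-1}\varpi$. Every normalized uniformizer of $E_a$ lies in
$[\zeta]^{-1}\varpi(1+\fm)$ for some $\zeta\in\mu(K)$.

If $\varpi'\in\varpi(1+\fm)$ has expansion $a'$, then
\begin{equation}\label{eq:diff}
f_a(\varpi')-t=\sum_{i>0}([a_i]-[a_i'])(\varpi')^{n+i}.
\end{equation}
In particular, when $\varpi'=\varpi(1+T)$ with
$T\in[\theta]\varpi^h+\fm^{h+1}$, Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:move}
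a_i'=a_i\quad(i<\Phi(h)),\qquad a'_{\Phi(h)}=a_{\Phi(h)}-S_h(\theta).
\end{equation}

\begin{defn}
For $a,a'\in X_N(K)$, we write $a\sim_Na'$ if there is an $\cO_K$-algebra
isomorphism $B_{a'}/x^{n+N+1}\to B_a/x^{n+N+1}$ sending $x$ into $x+(x^2)$.
\end{defn}

This is an equivalence relation compatible with the action of $\mu$. The ring
$B_a/x^{n+N+1}$ does not depend on how $a$ is extended to $\tilde a\in X(K)$.
So, for any such $\tilde a$, we have $a\sim_Na'$ if and only if some
$\varpi'\in\varpi(1+\fm)$ in $E_{\tilde a}$ has an expansion beginning with $a'$.
By Lemma \ref{lem:basic}(1), $X_N^\iota$ is a union of equivalence classes. The
relation is also constructible. To see this, apply \eqref{eq:family} to
$x'=x(1+\sum_{h=1}^{n+N}[u_h]x^h)$ over the polynomial ring in the $a_i$ and
$u_h$, and use Chevalley's theorem.

\begin{lem}\label{lem:translate}
For $a,a'\in X_{N-1}(K)$ there is a subset $H(a,a')\subset K$ such that, for all
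$z,z'\in K$,
\[
(a,z)\sim_N(a',z')\iff z'-z\in H(a,a').
\]
It is nonempty if and only if $a\sim_{N-1}a'$. In that case it is a coset of the
subgroup $H(a):=H(a,a)$ of $K$, and $H(a)=H(a')$.
\end{lem}

\begin{proof}
Let $g\in x+x^2\cO_K[[x]]$, and write $f_a(x)-f_{a'}(g(x))=xD(x)$. The
substitution $x\mapsto g$ realizes $(a,z)\sim_N(a',z')$ exactly when
\[
f_a(x)+[z]x^{n+N}=f_{a'}(g)+[z']g^{n+N}\quad\text{in }B_{(a,z)}/x^{n+N+1}.
\]
Dividing by $x$ in the discrete valuation ring $B_{(a,z)}$, we can restate this as
\[
D(x)=[z'-z]x^{n+N-1}\quad\text{in }B_{(a,z)}/x^{n+N}=B_a/x^{n+N}.
\]
This condition involves $z$ and $z'$ only through $z'-z$, which proves the first
assertion. The second follows from the description of $\sim_N$ by uniformizers.
The rest holds because $\sim_N$ is an equivalence relation.
\end{proof}

\begin{lem}\label{lem:H}
Let $a,a'\in X_{N-1}^\iota(K)$ with $a\sim_{N-1}a'$.
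\begin{enumerate}
\item If $N$ is a value of $\Phi$, then $H(a)=K$. Otherwise $H(a)$ is finite.
\item If $N\le\iota_{s(N)}$, then $H(a,a')=\{0\}$. In particular, $N$ is not a
value of $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $a$ to $\tilde a\in X^\iota(K)$. If $N=\Phi(h)$, use \eqref{eq:move}
and the surjectivity of $S_h\colon K\to K$. Suppose that $N$ is not a value of
$\Phi$. Put
\[
\Sigma=\{\varpi'\in\varpi(1+\fm)\mid v(f_{\tilde a}(\varpi')-t)\ge n+N\}.
\]
By \eqref{eq:diff}, $H(a)$ is the set of residues of
$(t-f_{\tilde a}(\varpi'))/\varpi^{n+N}$ for $\varpi'\in\Sigma$. Let $h_1$ be the
least positive integer with $\Phi(h_1)>N$. By Lemma \ref{lem:basic}(3), this
residue depends only on the class of $\varpi'$ modulo $1+\fm^{h_1}$. For $h<h_1$
we have $\Phi(h)<N$. So if $\varpi'$ and $\varpi'(1+T)$ lie in $\Sigma$, with
$T\in[\theta]\varpi^h+\fm^{h+1}$, the same lemma gives $S_h(\theta)=0$. Each
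class of $\Sigma$ modulo $1+\fm^h$ thus splits into finitely many classes modulo
$1+\fm^{h+1}$. Hence there are finitely many classes modulo $1+\fm^{h_1}$.

(2) Let $\eta\in H(a,a')$, and recall that $X_N^\iota$ is a union of classes. If
$N<\iota_{s(N)}$, then $(a,0)\sim_N(a',\eta)$ forces $\eta=0$ by Lemma
\ref{lem:box}. If $N=\iota_{s(N)}$, then $(a,-\eta)\sim_N(a',0)$ does so.
\end{proof}

\begin{lem}\label{lem:finite}
Let $N\ge c$ be such that every integer $>N$ is a value of $\Phi$. For
$a\in X^\iota(K)$ and $a'\in X(K)$, we have $E_a\cong E_{a'}$ over $F_K$ if and
only if $a'_{\le N}\sim_N\zeta a_{\le N}$ for some $\zeta\in\mu(K)$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, we may change the uniformizer of $E_a$ so
that $a_{\le N}=a'_{\le N}$. Write $N+1=\Phi(h)$. By \eqref{eq:move}, multiplying
$\varpi$ by a suitable element of $1+\fm^h$ makes the next coefficients agree as
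well. Repeat this with $N+2,N+3,\dots$. Since $h$ increases, the uniformizers
converge, and the limit has expansion $a'$.
\end{proof}

We now put
\[
\alpha(\iota)=\#\{0\le l<\nu\mid v_p(\iota_l)=l\},\qquad
\beta(\iota)=\sum_{l=1}^{\nu}\left(\left\lfloor\frac{\iota_{l-1}}{p^l}\right\rfloor
-\left\lfloor\frac{\iota_l}{p^l}\right\rfloor\right).
\]

\begin{prop}\label{prop:main}
Let $N\ge2c$. Up to the order of the coordinates,
\begin{equation}\label{eq:shape}
X_N^\iota=\Gm^{\alpha(\iota)}\times\A^{\beta(\iota)+N-c}\times\{0\}\subset\A^N.
\end{equation}
There is a surjective P-morphism
$X_N^\iota\to\Gm^{\alpha(\iota)}\times\A^{\beta(\iota)}$ under which $a$ and $a'$
have the same image if and only if $E_a\cong E_{a'}$.
\end{prop}

\begin{proof}
\textbf{The coordinates.} By Lemma \ref{lem:H}(2), the positive integers are
partitioned into the set of values of $\Phi$, the sets
\[
O=\{i\mid i<\iota_{s(i)}\},\qquad J=\{i\mid i=\iota_{s(i)}\},
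\]
and a remaining set $I$. By \eqref{eq:count}, $|O|+|J|+|I|=c$. Clearly
$|J|=\alpha(\iota)$ and
\[
|O|+|J|=\sum_{l<\nu}\left(\lfloor\iota_l/p^l\rfloor-\lfloor\iota_l/p^{l+1}\rfloor\right).
\]
Hence $|I|=\beta(\iota)$, and Lemma \ref{lem:box} gives \eqref{eq:shape}.

\textbf{The induction.} For any $N\ge0$, let
\[
Y_N=\prod_{i\in J,\ i\le N}\Gm\times\prod_{i\in I,\ i\le N}\A^1,
\]
where $\zeta\in\mu$ multiplies the factor with index $i$ by $\zeta^i$. We
construct a surjective $\mu$-equivariant P-morphism
$\psi_N\colon X_N^\iota\to Y_N$ whose fibers are the classes of $\sim_N$. For
$N=0$ both sides are points. Suppose that $\psi_{N-1}$ is given. By Lemmas
\ref{lem:translate} and \ref{lem:H}, we may take $\psi_N(a,z)=\psi_{N-1}(a)$ if
$N\in O$ or $N$ is a value of $\Phi$, and $\psi_N(a,z)=(\psi_{N-1}(a),z)$ if
$N\in J$.

\textbf{The case $N\in I$.} The groups $H(a)$ form a constructible family of
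finite $p$-groups. So the formula
\[
\wp_a(z)=\Bigl(\prod_{\eta\in H(a)}(z-\eta)\Bigr)^{1/|H(a)|}
\]
defines a P-morphism in $(a,z)$. The map $\wp_a\colon K\to K$ is additive and
surjective with kernel $H(a)$, and it depends only on $\psi_{N-1}(a)$. For
$a\sim_{N-1}a'$, it takes a single value $\gamma(a,a')$ on the coset $H(a,a')$.
Since $H(a,a')+H(a',a'')=H(a,a'')$, Lemma \ref{lem:H90} provides a P-morphism
$\sigma$ with $\gamma(a,a')=\sigma(a')-\sigma(a)$.

From $H(\zeta a,\zeta a')=\zeta^NH(a,a')$ we get
\[
\wp_{\zeta a}(\zeta^Nz)=\zeta^N\wp_a(z),\qquad
\gamma(\zeta a,\zeta a')=\zeta^N\gamma(a,a').
\]
The order of $\mu$ is prime to $p$. We may therefore replace $\sigma(a)$ by
$|\mu|^{-1}\sum_\zeta\zeta^{-N}\sigma(\zeta a)$ and assume that
$\sigma(\zeta a)=\zeta^N\sigma(a)$. Put
\[
\psi_N(a,z)=\bigl(\psi_{N-1}(a),\ \wp_a(z)-\sigma(a)\bigr).
\]
This map is surjective and equivariant. Two points $(a,z)$ and $(a',z')$ have the
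same image exactly when $a\sim_{N-1}a'$ and $\wp_a(z'-z)=\gamma(a,a')$, that is,
when $z'-z\in H(a,a')$. This completes the induction.

\textbf{The tame quotient.} For $N\ge2c$, Lemma \ref{lem:finite} identifies the
isomorphism classes with the $\mu$-orbits in
$Y_N=\Gm^{\alpha(\iota)}\times\A^{\beta(\iota)}$. We conclude by Lemma
\ref{lem:mu}.
\end{proof}

\section{Construction of the P-moduli spaces}

For a functor $\cF$ on affine $k$-schemes, let $\cF^P(T)$ be the set of
P-morphisms $T\to\cF$. Following \cite{TY}, a scheme $\Delta$ with a map
$\cF\to\Delta^P$ is a \emph{strong P-moduli space} if the induced map
$\cF^P\to\Delta^P$ is an isomorphism. This determines $\Delta$ up to
P-isomorphism.

\begin{defn}
Let $\cF_n(\Spec R)$ be the set of isomorphism classes of finite \'etale
$F_R$-algebras $A$ of rank $n$. For $y\in(\Spec R)(K)$, put
$A_y=A\otimes_{F_R}F_K$. The subfunctors $\cF_{n,m}$, $\cF_n^\circ$ and
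$\cF_n^\iota$ are defined by requiring every $A_y$ to have discriminant exponent
$m$, to be a field, and to be a field with indices $\iota$, respectively. We put
$\cF_n^{(m)}=\cF_n^\circ\cap\cF_{n,m}$.
\end{defn}

For $F=k((t))$, the functors $\cF_n$, $\cF_n^\circ$ and $\cF_n^{(m)}$ are those of
\cite{Y2}.

\begin{thm}\label{thm:moduli}
The following schemes are strong P-moduli spaces of the corresponding functors:
\begin{gather*}
\Delta_n^\iota=\Gm^{\alpha(\iota)}\times\A^{\beta(\iota)},\qquad
\Delta_n^{(m)}=\coprod_{\iota_0=m-n+1}\Delta_n^\iota,\qquad
\Delta_n^\circ=\coprod_m\Delta_n^{(m)},\\
\Delta_{n,m}=\coprod_{(r_{n',m'})}\ \prod_{n',m'}\Sym^{r_{n',m'}}\Delta_{n'}^{(m')},
\qquad\Delta_n=\coprod_m\Delta_{n,m}.
\end{gather*}
Here $(r_{n',m'})$ ranges over the families of nonnegative integers with
$\sum r_{n',m'}n'=n$ and $\sum r_{n',m'}m'=m$. The coproducts defining
$\Delta_n^{(m)}$ and $\Delta_{n,m}$ are finite.
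\end{thm}

\begin{proof}
Finiteness follows from \eqref{eq:ineq}. An \'etale algebra is a product of
fields, which are unique up to order, and $\bd$ is additive. So Lemma
\ref{lem:finite} and Proposition \ref{prop:main} give bijections
$\cF_n(K)\to\Delta_n(K)$, natural in $K$. The subfunctors correspond to the
indicated open and closed subschemes. It suffices to prove two statements.
\begin{enumerate}
\item[(a)] For each $A\in\cF_n(\Spec R)$, the map $y\mapsto A_y$ is a P-morphism
$\Spec R\to\Delta_n$.
\item[(b)] Each connected component of $\Delta_n$ is the image of a morphism from
an affine variety which is induced, as in (a), by a family.
\end{enumerate}
Indeed, (a) defines $\cF_n^P\to\Delta_n^P$. This map is injective because of the
bijections above. It is surjective because the coverings in (b) can be pulled
back. The same argument applies to the subfunctors.

\textbf{Proof of (b).} Let $N\ge2\iota_0$, and let $a$ be the tautological point of
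$X_N^\iota$. The discriminant of $P_a$ has the same order at all geometric points.
As $X_N^\iota$ is reduced, it is a power of $t$ times a unit, so $E_a$ is \'etale.
Products of such families induce surjective P-morphisms onto the components of
$\Delta_n$. They become morphisms when the source is replaced by a coproduct of
affine pieces of the graph.

\textbf{A family of elements of $A$.} To prove (a), use the trace form to choose
finitely many $b_i,b_i^*\in A$ with $z=\sum_i\Tr(zb_i^*)b_i$ for all $z$. This
identity persists after base change. Rescaling by powers of $t$, we may assume
that the $b_i^*$ are integral over $\cO_R$. Then the ring of integers
$\cO_{A_y}$ lies in $\sum_i\cO_Kb_i$ for every $y$. Choose $L\ge2$ such that all
$t^{L-2}b_i$ are integral. Over the polynomial ring $R'=R[\xi_{ij}]$, consider
\[
z=\sum_i\sum_{0\le j<L}[\xi_{ij}]t^jb_i\in A\otimes_{F_R}F_{R'}
\]
and its characteristic polynomial $\chi_z\in F_{R'}[x]$. The values of $z$ at the
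points above $y$ meet every class of $\cO_{A_y}$ modulo $t^2$.

\textbf{Proof of (a).} Fix degrees $n_1,\dots,n_r$ with sum $n$, and a tuple of
indices $\iota^e$ in each degree $n_e$. Choose $\ell\ge2\max_e\iota^e_0+2$. Let
\[
Z\subset\Spec R'\times\A^r\times\prod_eX_{n\ell}^{\iota^e}
\]
be the locus where the coordinates $\lambda_e$ of $\A^r$ are distinct and
\begin{equation}\label{eq:factor}
\chi_z(x)\equiv\prod_eP_{a^e}(x-[\lambda_e])\pmod{t^\ell\cO_K[x]}.
\end{equation}
Here the $e$-th space $X$ is formed in degree $n_e$, and $a^e$ is its coordinate.
The congruence asks for the vanishing of finitely many digits. Thus $Z$ is a
locally closed subscheme of finite presentation over $R$.

Consider a $K$-point of $Z$ above $y$. By Hensel's lemma,
$\chi_z=\prod_eP_e(x-[\lambda_e])$ with monic $P_e\equiv P_{a^e}$ modulo $t^\ell$.
Each $P_e$ is Eisenstein, and $\cO_K[x]/(P_e,t^\ell)=B_{a^e}/x^{n_e\ell}$. So the
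uniformizer $x$ of $F_K[x]/(P_e)$ is normalized, and its expansion agrees with
$a^e$ up to index $2\iota_0^e$. By Lemma \ref{lem:finite}, this field is
isomorphic to $E_{a^e}$. In particular $\chi_z$ is separable, $z$ generates $A_y$,
and $A_y\cong\prod_eE_{a^e}$. Hence the map in (a), pulled back to $Z$, is a
P-morphism by Proposition \ref{prop:main}.

It remains to see that the schemes $Z$, for the various $(n_e,\iota^e)_e$, cover
$\Spec R$. Write $A_y=\prod_eE_e$, and choose normalized uniformizers $\varpi_e$
and distinct $\lambda_e\in K$. Some value of $z$ is congruent to
$([\lambda_e]+\varpi_e)_e$ modulo $t^2$. It has the form
$([\lambda_e]+\varpi_e')_e$ with normalized uniformizers $\varpi_e'$. Their
expansions, truncated at $n\ell$, satisfy \eqref{eq:factor}, because this
truncation does not change $B_{a^e}/t^\ell$.
\end{proof}

\section{Coarse moduli schemes}

By a \emph{classifying morphism} for $(n,m)$ we mean a $k$-morphism from the
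perfection of $X^{(m)}$ to a $k$-scheme under which $a,a'\in X^{(m)}(K)$ have the
same image if and only if $E_a\cong E_{a'}$. The tautological family on $X^{(m)}$
is \'etale, as in the proof of (b) above. So a coarse moduli scheme of
$\cF_n^{(m)}$ would give a classifying morphism.

Put $Q=p^2$. Our counterexample uses the following extensions.

\begin{lem}\label{lem:additive}
Let $b,M$ be positive integers with $p\nmid M$ and $(Q-1)M>bQ$. Let
$A,C\in K((u))$ satisfy $\ord_uC=-M$ and $\ord_uA>-M+M/p$. Then each root of
\[
W^Q+AW^p+u^{-b}W=C
\]
generates an extension of $K((u))$ of degree $Q$, in which $v(W)=-M$. Its
discriminant exponent is $(Q-1)M-bQ+Q-1$.
\end{lem}

\begin{proof}
The Newton polygon is the segment from $(0,-M)$ to $(Q,0)$, which gives the first
assertion. Differentiation with respect to a uniformizer $\varpi$ yields
\[
u^{-b}\frac{dW}{d\varpi}
=\Bigl(\frac{dC}{du}-\frac{dA}{du}W^p+bu^{-b-1}W\Bigr)\frac{du}{d\varpi}.
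\]
The left side has valuation $-bQ-M-1$. The first term in the bracket has
valuation $-Q(M+1)$, and by assumption the other two have larger valuation. This
determines $v(du/d\varpi)$, which is the discriminant exponent.
\end{proof}

\begin{thm}\label{thm:coarse}
Let $c=m-n+1$ be admissible.
\begin{enumerate}
\item If $p^2\nmid n$, there is a classifying morphism onto an affine toric variety.
\item If $F=k((t))$, $p^2\mid n$ and $c$ is sufficiently large, there is no
classifying morphism.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $p\nmid n$, there is only one isomorphism class. Let $\nu=1$. Then
$\iota=(c,0)$ and $\Phi(h)=\min\{ph,c+h\}$. Put $h_0=c/(p-1)$, and let $N$ be the
largest integer less than $ph_0$. Lemma \ref{lem:finite} applies to this $N$. For
$h<h_0$ we have $\Phi(h)=ph$ and $S_h=\binom np\theta^p$. Let
$V\subset X_N^{(m)}$ be defined by $a_{ph}=0$ for $1\le h<h_0$.

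Over the perfection of $X^{(m)}$, replace $x$ by $x(1+[\theta]x^h)$ with
$\theta=(a_{ph}/\binom np)^{1/p}$, successively for $1\le h<h_0$, updating the
expansion each time. By \eqref{eq:family} and \eqref{eq:move}, this defines a
surjective morphism to $V$ which preserves isomorphism classes. Suppose that
$\varpi$ and $\varpi(1+T)$, with $T\in\fm$, both have truncated expansions in $V$.
By \eqref{eq:move}, $v(T)\ge h_0$, and the two truncations are therefore equal.
So the isomorphism classes in $V$ are the $\mu$-orbits, and we may take $V/\mu$.

(2) We construct two families which are isomorphic at general points but not at
special ones.

\textbf{The families.} Write $n=Qn_1$, and embed $F$ in $k((u))$ by
$t=u^{n_1}+u^{n_1+1}$. This extension is separable of degree $n_1$, with
discriminant exponent $n_1-1+e$ for some $e\in\{0,1\}$. Put $c'=c-Qe$, which is
prime to $p$. Choose $2\le b\le Q$ with $Q-1\mid c'+b$, and put
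\[
M=\frac{c'+bQ}{Q-1},\qquad j=bp-1.
\]
Both integers are prime to $p$. We have $(Q-1)j>bQ$, and $M>2j$ since $c$ is
large. For $\tau,\lambda\in K$, consider the additive polynomial
\[
\Lambda(W)=W^Q+(\lambda\tau^pu^{-j}-\tau^{p-1}u^{-b})W^p+u^{-b}W
\]
and the extensions of $K((u))$ given by
\[
E^0_{\tau,\lambda}\colon\ \Lambda(W)=u^{-M},\qquad
E^1_{\tau,\lambda}\colon\ \Lambda(W)=u^{-M}+\lambda u^{-j}.
\]
By Lemma \ref{lem:additive} and the transitivity of the different, all of them
have degree $n$ and discriminant exponent $c'+Q-1+Q(n_1-1+e)=m$ over $F_K$.

Choose positive integers $r,r'$ with $Qr'-Mr=1$. Then $\varpi=W^ru^{r'}$ is a
normalized uniformizer of each of these fields, since $W^Qu^M\in1+\fm$. Form its
characteristic polynomial over $R((u))$, where $R=k[\tau,\lambda]$. It is
Eisenstein at every geometric point, so it equals $x^Q+uG$ with
$G\in R[[u,x]]^\times$. Solving for $u$ expresses $u$, and hence $t$, as an element
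of $R[[\varpi]]$. Thus the two families are given by morphisms $\A^2\to X^{(m)}$.

\textbf{The fibers with $\tau\ne0$.} We have
$\Lambda(1/\tau)=\tau^{-Q}+\lambda u^{-j}$. Moreover,
\[
\Lambda(u^bW)=u^{bQ}W^Q+(\lambda\tau^pu-\tau^{p-1}u^{b(p-1)})W^p+W
\]
takes the value $\tau^{-Q}$ on $K[[u]]$, by Hensel's lemma. So $\lambda u^{-j}$
lies in $\Lambda(K((u)))$, and $E^0_{\tau,\lambda}\cong E^1_{\tau,\lambda}$.

\textbf{The fibers with $\tau=0$.} Here $\Lambda(W)=W^Q+u^{-b}W$, so
$E^0_{0,\lambda}=E^1_{0,0}$ for all $\lambda$. Suppose that
$E^1_{0,\lambda}\cong E^1_{0,\lambda'}$ over $K((u))$ with $\lambda\ne\lambda'$.
By subtraction, this field contains a root of
$W^Q+u^{-b}W=(\lambda-\lambda')u^{-j}$. By Lemma \ref{lem:additive}, the root
generates the field, and comparison of discriminants gives $j=M$, a contradiction.
A field admits at most $n_1$ embeddings of $K((u))$ over $F_K$. Hence each
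isomorphism class over $F_K$ contains $E^1_{0,\lambda}$ for only finitely many
$\lambda$.

\textbf{Conclusion.} A classifying morphism to a scheme $Z$ would give two
morphisms $\rho^0,\rho^1\colon(\A^2)^{\perf}\to Z$. They agree at the origin and at
all geometric points with $\tau\ne0$. Some neighborhood of the origin is mapped by
both into one affine open subset of $Z$. It is reduced and its part with
$\tau\neq0$ is dense, so $\rho^0=\rho^1$ on it. Then
$E^1_{0,\lambda}\cong E^0_{0,\lambda}=E^1_{0,0}$ over $F_K$ for all but finitely
many $\lambda\in K$, which we have just excluded.
\end{proof}

\section{The mass formulas}

\begin{thm}\label{thm:Krasner}
Let $c=m-n+1$. If $c$ is not admissible, then $\Delta_n^{(m)}=\emptyset$. If
$c=c_j$, then
\[
\Delta_n^{(m)}\cong_P
\begin{cases}
\Gm\times\A^{c-j-1}&(c<n\ord n),\\
\A^{c-j}&(c=n\ord n).
\end{cases}
\]
If $F=k((t))$ and $p\mid n$, the admissible integers are the positive integers
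prime to $p$, and $c-j-1=\lfloor c/p\rfloor$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:box}(2). Let $c=c_j$ and $N\ge2c$.
The variety $X_N^{(m)}$ is the disjoint union of the $X_N^\iota$ with $\iota_0=c$,
and all of these are unions of coordinate tori of $\A^N$. Count each coordinate
torus of dimension $i$ with weight $(z-1)^i$. By \eqref{eq:shape} and Lemma
\ref{lem:box}(2), we obtain the following identity in $\ZZ[z]$:
\[
z^{N-c}\sum_{\iota_0=c}(z-1)^{\alpha(\iota)}z^{\beta(\iota)}=
\begin{cases}
(z-1)z^{N-j-1}&(c<n\ord n),\\
z^{N-j}&(c=n\ord n).
\end{cases}
\]
Cancel $z^{N-c}$. By Theorem \ref{thm:moduli}, $\Delta_n^{(m)}$ has type
$(z-1)z^{c-j-1}$ or $z^{c-j}$, respectively. Varieties of the same type are
P-isomorphic, which proves the second assertion.

If $F=k((t))$, an integer has valuation $\infty$ or $0$ according as it is
divisible by $p$ or not. For $p\mid n$ this gives the stated list of admissible
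integers, and $j+1=c-\lfloor c/p\rfloor$.
\end{proof}

For each $n$ and each integer $c_j$ admissible for $n$, put $m_{n,j}=c_j+n-1$ and
$d_{n,j}=c_j-j$. Let $\delta_{n,j}$ be $1$ if $c_j<n\ord n$, and $0$ otherwise.
Thus $\delta_{n,j}=0$ exactly when $c_j$ is the last admissible integer.

\begin{thm}\label{thm:etale}
The variety $\Delta_{n,m}$ has type $\chi_{n,m}$, where
\begin{equation}\label{eq:Euler}
1+\sum_{n\ge1,\ m\ge0}\chi_{n,m}(z)U^nV^m=\prod_{n\ge1}\prod_j
\frac{1-\delta_{n,j}z^{d_{n,j}-1}U^nV^{m_{n,j}}}{1-z^{d_{n,j}}U^nV^{m_{n,j}}}.
\end{equation}
In particular, $[\Delta_{n,m}]=\chi_{n,m}(\LL)$ in $K_0^P(k)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sym}, for $r\geq1$ the varieties $\Sym^r(\Gm\times\A^{d-1})$ and
$\Sym^r\A^d$ have types $(z-1)z^{rd-1}$ and $z^{rd}$. The generating series of these
types in a variable $T$, with constant term $1$, are $(1-z^{d-1}T)/(1-z^dT)$ and
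$1/(1-z^dT)$. Now combine Theorems \ref{thm:moduli} and \ref{thm:Krasner}.
\end{proof}

\begin{cor}\label{cor:SB}
The following equalities hold in $\widehat{\cM}_k^P$:
\[
\sum_m[\Delta_n^{(m)}]\LL^{-m}=\LL^{1-n},\qquad
\sum_m[\Delta_{n,m}]\LL^{-m}=\sum_{j=0}^{n-1}P(n,n-j)\LL^{-j}.
\]
If $F$ has characteristic zero, the sums are finite and the equalities hold in
$\cM_k^P$.
\end{cor}

\begin{proof}
We compute in $\ZZ[[z^{-1}]]$ and then substitute $\LL$ for $z$. Since
$d_{n,j}-m_{n,j}=1-n-j$, the first sum is
\[
\sum_j\bigl(z^{1-n-j}-\delta_{n,j}z^{-n-j}\bigr)=z^{1-n}.
\]
For the same reason, we may put $V=z^{-1}$ in \eqref{eq:Euler}, and both sides
converge in $\ZZ[[z^{-1}]][[U]]$. The right side becomes
\[
\prod_{n\ge1}\prod_j\frac{1-\delta_{n,j}z^{-n-j}U^n}{1-z^{1-n-j}U^n}
=\prod_{n\ge1}\frac1{1-z^{1-n}U^n}.
\]
A partition of $n$ with $n-j$ parts contributes $z^{-j}$ to the coefficient of
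$U^n$, which gives the second equality. In characteristic zero each degree has
finitely many admissible integers, so both results are identities of Laurent
polynomials.
\end{proof}

\begin{rem}
The product \eqref{eq:Euler} plays the role of the exponential formula in Kedlaya's
derivation of Bhargava's formula \cite{Ke}. Symmetric powers are needed here. The
map from a product of spaces $\Delta_{n_i}^\circ$ to $\Delta_n$, used in
\cite[Corollary 7.5]{Y2}, is not injective when a degree divisible by $p$ is
repeated.
\end{rem}

\begin{rem}
The P-isomorphisms constructed here depend on choices. We have not determined
when a classifying morphism exists if $F$ has characteristic zero and $p^2\mid n$.
\end{rem}

\end{document}
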